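\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsfonts}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\wti}{\widetilde}
\newcommand{\YP}{Y_{\Pi_n}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newenvironment{pf}{\noindent {\bf Proof.}}{\hfill $\Box$\vspace{0.3cm}}

\begin{document}

\title[Abelianizing reflection actions with the fewest blowups]
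{Abelianizing reflection actions \\ with the fewest blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The subject of this paper is the smallest abelianization of the permutation action of $\Ss_n$ on $\R^n$ and, more generally, of the action of a finite reflection group. We start from a theorem of Feichtner \& Kozlov \cite[Thm.~7.1]{FK1}: if all intersections of hyperplanes in the braid arrangement are blown up, which produces the maximal De~Concini-Procesi model $\YP$, then every stabilizer is isomorphic to $\Z_2^h$ with $h\leq\lfloor n/2\rfloor$. Hyperplanes aside, the centers of these blowups fall into $p(n)-2$ orbits, where $p(n)=e^{\Theta(\sqrt n)}$ is the number of integer partitions of~$n$.

We reach the same conclusion by blowing up only those subspaces that are indexed by set partitions whose non-singleton blocks all have the same size. They fall into
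\[
   \sum_{k=2}^n\Big\lfloor\frac nk\Big\rfloor-1\,\,=\,\,n\log n+O(n)
\]
orbits. This cannot be improved: \emph{every} sequence of equivariant blowups that makes the stabilizers abelian, along arbitrary submanifolds, has each of these subspaces among its centers. Moreover, all sequences with the least number of centers end in the same manifold~$Z_n$.

We prove this for every finite real or complex reflection group $W$ acting on a vector space~$V$. Call an intersection $F$ of mirrors, of codimension at least~$2$, \emph{uniform} if its setwise stabilizer acts irreducibly on $V/F$. Our main result, Theorem~\ref{thm_main}, says that every abelianizing sequence of blowups blows up all uniform flats, and that there is one which blows up nothing else. In the real case its stabilizers are direct products of copies of~$\Z_2$. The resulting model $Z_W$ is unique if $W$ has no factor of type~$D_{2k}$.

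One may also admit all smooth proper equivariant birational models with abelian stabilizers, whether or not they arise from blowups. In Theorem~\ref{thm_ess} we determine the exceptional divisors common to all of them. They belong to those uniform flats that are irreducible or are intersections of pairwise orthogonal mirrors. The remaining divisors of $Z_W$ can be avoided, but only on models on which two conjugate exceptional divisors meet.

The existence of abelianizations is known in great generality. For the permutation action on powers of a variety it is due to Ulyanov~\cite{U}, whose polydiagonal compactification refines that of Fulton \& MacPherson~\cite{FM}. For arbitrary finite groups acting on complex varieties it was proved by Batyrev~\cite{B} and by Reichstein \& Youssin~\cite{RY}, and Bergh \& Rydh~\cite{BR} gave a functorial version for stacks. Borisov \& Gunnells~\cite{BG} connected the problem with the wonderful models of De~Concini \& Procesi~\cite{DP}, which Kresch \& Tschinkel~\cite{KT} have since used to compute birational invariants of linear actions. On the real side, Wasserman~\cite{W} simplified smooth actions of compact groups by blowups, and Feichtner \& Kozlov~\cite{FK2} extended their theorem on elementary abelian stabilizers to differentiable actions of arbitrary finite groups.

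Less is known about minimality. Borisov \& Gunnells asked for an abelianization through which all others factor, and showed that there is none for the sum of two copies of the reflection representation of $\Ss_3$: one may blow up the origin or any invariant plane \cite[Ex.~6.2]{BG}. In that example a blowup is needed although no center is forced, so our theorem does not extend to all finite linear groups. Feichtner~\cite{F} observed for $\Ss_4$ that it is not enough to blow up the locus of non-abelian stabilizers. Her example is the prototype for one case of our lower bound. We also use the argument of Reichstein \& Youssin that bounds stabilizers by their action on normal lines, and the method of Koll\'ar \& Szab\'o \cite[Appendix]{RY} for transporting fixed points.

The paper is organized as follows. Section~\ref{sect_prelim} fixes terminology and recalls two facts about fixed points. In Section~\ref{sect_perm} we describe $Z_n$ and look at small values of~$n$. Section~\ref{sect_linear} provides charts for models obtained by blowing up flats, and shows that the stabilizers are abelian once all uniform flats have been blown up. The combinatorics of uniform flats is worked out in Section~\ref{sect_comb}; this is the only place where we appeal to the classification of reflection groups. We construct $Z_W$ in Section~\ref{sect_model} and prove the main theorem in Section~\ref{sect_main}. Section~\ref{sect_birat} treats arbitrary birational models.


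\section{Reflection arrangements and equivariant blowups}
\label{sect_prelim}

\subsection{Flats and their components}

Let $\K$ be $\R$ or $\C$, let $V$ be a finite dimensional vector space over $\K$, and let $W\subseteq{\rm GL}(V)$ be a finite group generated by reflections. We fix an invariant inner product. The reflecting hyperplanes are called {\bf mirrors}, they form the arrangement~$\cA$, and their intersections are called {\bf flats}. Objects in the same $W$-orbit are called {\bf conjugate}.

For a flat $F$ we write $W_F$ for its pointwise stabilizer, $N_F$ for its setwise stabilizer, and $\cA_F$ for the set of mirrors containing it. Sets of the form $\cA_F$ are called {\bf closed}, and the {\bf rank} of $\cA_F$ is $\codim F$. By Steinberg's theorem~\cite{St}, the stabilizer of any vector is generated by the reflections it contains. Thus $W$ acts freely outside the mirrors, and $W_F$ is generated by the reflections with mirrors in~$\cA_F$.

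Join two mirrors of $\cA_F$ by an edge if their normals are not orthogonal. The connected components of this graph are closed sets $\cA_{F_1},\dots,\cA_{F_m}$, the {\bf components} of $\cA_F$, and
\begin{equation}\label{eq_dec}
  F^\perp=F_1^\perp\oplus\dots\oplus F_m^\perp,\qquad
  W_F=W_{F_1}\times\dots\times W_{F_m}.
\end{equation}
The group $W_{F_j}$ acts irreducibly and non-trivially on $F_j^\perp$, and trivially on the other summands. So the summands are pairwise non-isomorphic irreducible $W_F$-modules, and every submodule of $F^\perp$ is a sum of some of them. It also follows from \eqref{eq_dec} that a subset of $\cA_F$ is closed if it meets each component in a closed set.

\begin{df}
A flat $F$ of codimension at least~$2$, or the closed set $\Psi=\cA_F$, is {\bf uniform} if $N_F$ permutes the components of $\Psi$ transitively; equivalently, if $N_F$ acts irreducibly on~$F^\perp$. In this case $m=m(\Psi)$ denotes the number of components and $r=r(\Psi)$ their common rank.
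\end{df}

Flats with only one component are called {\bf irreducible}. All irreducible flats other than mirrors are uniform.

\subsection{Blowup sequences}\label{ssect_seq}

Manifolds are $C^\infty$ if $\K=\R$ and complex if $\K=\C$. A blowup replaces a submanifold by its projectivized normal bundle.

\begin{df}
A {\bf blowup sequence} is a sequence $X_N\to\dots\to X_0=V$ in which $X_{i+1}$ is the blowup of $X_i$ along a closed $W$-invariant submanifold $C_i$ whose connected components have codimension at least~$2$. The connected components of the $C_i$ are the {\bf centers}, and $X_N$ is the {\bf result} of the sequence. The sequence is {\bf abelianizing} if all points of $X_N$ have abelian stabilizers.
\end{df}

We follow a flat $F$ through a blowup sequence. Put $F^{(0)}=F$, and assume that $F^{(i)}$ is defined and is an $N_F$-invariant connected component of the fixed point manifold $X_i^{W_F}$. Then $C_i\cap F^{(i)}$ is a union of components of $C_i^{W_F}$, hence a closed submanifold with tangent spaces $T_pC_i\cap T_pF^{(i)}$. Since $F^{(i)}$ is connected, there are two possibilities. If $F^{(i)}\subseteq C_i$, we say that $F$ {\bf disappears} at this step. Otherwise $C_i\cap F^{(i)}$ has positive codimension in $F^{(i)}$ everywhere, and we let $F^{(i+1)}$ be the closure of $F^{(i)}\setminus C_i$ in $X_{i+1}$. This is the blowup of $F^{(i)}$ along $C_i\cap F^{(i)}$. It is connected, and near a general point it agrees with $X_{i+1}^{W_F}$, so it is again an $N_F$-invariant component of the fixed point manifold.

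We call $F^{(i)}$ the {\bf proper transform} of $F$, and write $\wti F$ when the stage is understood. Mirrors never disappear. We say that $F$ {\bf is blown up} if some $F^{(i)}$ is itself a center.

\subsection{Two facts about fixed points}

Both lemmas of this subsection are known; see \cite[Appendix and Thm.~4.1]{RY} for their algebraic versions.

\begin{lm}\label{lm_up}
Let $\Gamma$ be a finite abelian group, of exponent at most $2$ if $\K=\R$. If $\Gamma$ acts on a manifold and fixes a point $p$, then on any equivariant blowup it fixes a point over~$p$.
\end{lm}

\begin{pf}
If $p$ lies on the center, the normal space at $p$ is a sum of $\Gamma$-invariant lines, and each of them is a fixed point over~$p$.
\end{pf}

\begin{lm}\label{lm_normal}
Let $W$ act on a manifold $X$, freely outside a union of finitely many closed smooth hypersurfaces. Let $D_1,\dots,D_e$ be those that pass through a point $p$, and assume that the stabilizer $\Gamma$ of $p$ preserves each of them. Then $\Gamma$ embeds into $(\K^*)^e$. In particular, $\Gamma$ is abelian, and for $\K=\R$ it is a direct product of copies of~$\Z_2$.
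\end{lm}

\begin{pf}
The group $\Gamma$ acts on the lines $T_pX/T_pD_j$. Suppose that $\gamma$ acts trivially on all of them. Choose $\xi\in T_pX$ tangent to no $D_j$. The average of $\xi$ over the powers of $\gamma$ has the same images in these lines as $\xi$, and it is tangent to the manifold $X^\gamma$. So $X^\gamma$ has points outside all the hypersurfaces, and $\gamma=1$.
\end{pf}


\section{The model $Z_n$ for the permutation action}
\label{sect_perm}

\subsection{Uniform partitions}\label{ssect_part}

The flats for $\Ss_n$ acting on $\R^n$ correspond to set partitions of $\{1,\dots,n\}$, and their components to the non-singleton blocks; we omit singletons from the notation. A flat is uniform if and only if it has $m$ non-singleton blocks of one size~$k$, with $(k,m)\neq(2,1)$. We then say that it has type~$k^m$. The model $Z_n$ is obtained by blowing up, for $k=n,n-1,\dots,2$ in turn, the proper transforms of the flats of types
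\[
   k^{\lfloor n/k\rfloor},\ \dots,\ k^2,\ k^1,
\]
leaving out the mirrors at the very end. We shall see in Section~\ref{sect_model} that the flats of each type have become disjoint when their turn comes. The numbers of orbits of centers compare as follows.
\[
\begin{array}{c|ccccc}
 n    & 4 & 5 & 6 & 10 & 100\\ \hline
 \YP  & 3 & 5 & 9 & 40 & 190\,569\,290\\
 Z_n  & 3 & 4 & 7 & 16 & 381
\end{array}
\]
These are also the numbers of orbits of exceptional hypersurfaces, so they do not depend on how disjoint centers are grouped into steps.

\subsection{Four and five coordinates}

For $n=4$ we have $Z_4=Y_{\Pi_4}$. The flat $12|34$ is needed although its general point has an abelian stabilizer. Indeed, after $1234$ is blown up, the normal direction $(1,1,-1,-1)$ is a point on the proper transform of $12|34$, and it is fixed by the dihedral group generated by $(1,2)$ and $(1,3)(2,4)$; compare~\cite{F}.

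For $n=5$ the conjugates of $123|45$ are the only centers of $Y_{\Pi_5}$ that we omit. Along $123|45$ the three conjugate flats $12|45$, $13|45$ and $23|45$ meet. The maximal model separates them by blowing up their intersection, but the blowup of $123$ separates them as well. Since $\cA_{123}$ and $\cA_{12|45}$ overlap, and both are maximal uniform subsets of $\cA_{123|45}$, the uniform flats and the mirrors do not form a building set in the sense of~\cite{DP}.

There is no continuous map $Y_{\Pi_5}\to Z_5$ over $\R^5$. It would send the hypersurface over $123|45$ into the proper transform of the mirror $45$. That hypersurface meets the proper transform of the mirror $12$, whereas the two mirrors are disjoint on~$Z_5$. So the minimality of $Z_n$ is a statement about centers, and not a universal mapping property.


\section{Blowing up flats}
\label{sect_linear}

\subsection{Charts}

We call a blowup sequence {\bf linear} if each $C_i$ is the disjoint union of the proper transforms of the flats in one $W$-orbit. Let $X$ be the result of a linear sequence and $\cB$ the set of flats that it blows up. For $B\in\cB$ let $D_B\subseteq X$ be the preimage of the corresponding center. Distinct conjugate flats give disjoint sets~$D_B$. For $p\in X$ put
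\[
   \Phi(p)\,=\,\{H\in\cA\,|\,p\in\wti H\}.
\]

\begin{prop}\label{prop_chart}
With this notation the following hold.
\begin{enumerate}
\item[(a)] For each $p\in X$ there is a flat $G$ with $\Phi(p)=\cA_G$. There is a chart centered at $p$, with values in $G^\perp\times\K^d$, in which $\wti H$ is $(H\cap G^\perp)\times\K^d$ for all $H\in\Phi(p)$, and in which the $D_B$ through $p$ are the zero sets of distinct coordinates of~$\K^d$.
\item[(b)] If a flat $F$ lies in a member of $\cB$, then it has disappeared and $\{p\,|\,\cA_F\subseteq\Phi(p)\}$ is empty. Otherwise it has not disappeared, and this set is~$\wti F$.
\item[(c)] Suppose that the linear sequence is continued by a step $X'\to X$ that blows up the orbit of $F$, and let $p\in\wti F$. Then $\cA_F$ is a union of components of $\Phi(p)$, and $\Phi(p')\supseteq\Phi(p)\setminus\cA_F$ for every $p'\in X'$ over~$p$.
\end{enumerate}
\end{prop}

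\begin{pf}
For $X=V$, statement (a) is clear. We assume (a) for $X$, deduce (b) and (c), and then prove (a) for~$X'$.

The complement of the $D_B$ is mapped isomorphically onto $V^\circ=V\setminus\bigcup_{B\in\cB}B$. The set $\bigcap_{H\in\cA_F}\wti H$ meets $V^\circ$ in $F\cap V^\circ$, and by (a) it is the closure of this intersection. A flat has disappeared exactly when it misses $V^\circ$, that is, when it lies in a member of $\cB$; otherwise $\wti F$ is the closure of $F\cap V^\circ$. This gives~(b).

In the situation of (c), let $\Phi(p)=\cA_G$. Every reflection with mirror in $\Phi(p)$ fixes $p$, hence so does $W_G$. For $w\in W_G$ the proper transforms of $F$ and $wF$ therefore meet, which forces $wF=F$. Thus $F^\perp$ is a $W_G$-submodule of $G^\perp$, and $\cA_F$ is a union of components of~$\Phi(p)$.

Write $\Phi(p)\setminus\cA_F=\cA_{F'}$. The chart at $p$ takes values in $F^\perp\times F'^\perp\times\K^d$, and by (b) we are blowing up the origin in the first factor. A point $p'$ over $p$ is a line $\K x\subseteq F^\perp$. Near $p'$ the map $X'\to X$ reads
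\[
  (t,y,z,u)\,\longmapsto\,(t(x+y),\,z,\,u),\qquad t\in\K,\quad y\in F^\perp\cap x^\perp .
\]
Here $D_F$ is given by $t=0$, and the earlier $D_B$ by coordinates of~$u$. Let $\alpha$ be a linear equation of a mirror $H\in\Phi(p)$. The proper transform of $H$ is given by $\alpha(z)=0$ if $H\in\cA_{F'}$, and by $\alpha(x+y)=0$ if $H\in\cA_F$. In the latter case it passes through $p'$ if and only if $x\in H$, and its equation is then $\alpha(y)=0$. The mirrors containing both $F$ and $x$ form a closed set $\cA_{F''}$ with $F''^\perp\subseteq F^\perp\cap x^\perp$. So
\[
   \Phi(p')=\cA_{F''}\cup\cA_{F'},
\]
which is closed, with normal space $F''^\perp\oplus F'^\perp$. This completes (c). Splitting off the component of $y$ in $F''^\perp$ gives the chart required in (a). Away from the centers the old charts remain valid.
\end{pf}

\subsection{Stabilizers}

\begin{prop}\label{prop_suff}
Let $X$ be the result of a linear sequence that blows up every uniform flat. Then the hypersurfaces $D_B$ and $\wti H$ have normal crossings, and all stabilizers on $X$ are abelian. For $\K=\R$ they are direct products of copies of~$\Z_2$.
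\end{prop}

\begin{pf}
Let $p\in X$ have stabilizer $\Gamma$. By Proposition~\ref{prop_chart}(b), $\Phi(p)$ has no uniform subset. Hence its components are single mirrors, and Proposition~\ref{prop_chart}(a) gives normal crossings. Every subset of $\Phi(p)$ is now closed, so a $\Gamma$-orbit in $\Phi(p)$ with more than one element would be uniform. Thus $\Gamma$ preserves each $\wti H$ through~$p$. It preserves each $D_B$ through $p$ as well, since distinct conjugates of $D_B$ are disjoint. The action is free outside these hypersurfaces, and Lemma~\ref{lm_normal} applies.
\end{pf}

Blowing up all flats of codimension at least $2$ in order of increasing dimension, one orbit at a time, is a linear sequence. So the proposition covers the maximal De~Concini-Procesi model, and in particular~$\YP$.


\section{The combinatorics of uniform flats}
\label{sect_comb}

\subsection{Closed sets with conjugate components}

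A closed set is {\bf isotypic} if its components are conjugate under~$W$. Uniform sets are isotypic. We need to know to what extent the converse fails.

In each irreducible factor of $W$ of type $D_n$, $n\geq4$, fix coordinates in which the mirrors are $x_i=\pm x_j$. The closed sets $\{x_i=x_j,\ x_i=-x_j\}$ will be called {\bf special}. A {\bf matching} is a set of mirrors that involve pairwise disjoint pairs of coordinates. In a factor of type $E_7$, number the simple roots $\alpha_i$ so that the diagram is the path $1,3,4,5,6,7$ with the node $2$ attached to~$4$, and let $H_i=\alpha_i^\perp$. Here the {\bf special} sets are the conjugates of $\{H_2,H_5,H_7\}$. Each of these factors has one orbit of special sets, and other factors have none.

\begin{lm}\label{lm_class}
Let $\Theta$ be an isotypic closed set of rank at least~$3$ with at least two components. Then one of the following holds.
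\begin{enumerate}
\item[(i)] The components of $\Theta$ are of type $A$, and the stabilizer of $\Theta$ induces all permutations of them. In particular, $\Theta$ is uniform.
\item[(ii)] $\Theta$ lies in a factor of type $D_n$, and consists of a special pair and a non-empty matching on the other coordinates.
\item[(iii)] $\Theta$ lies in a factor of type $E_7$ and is conjugate to $\{H_2,H_3,H_5,H_7\}$. Its pairs are all conjugate, and so are its three non-special triples.
\end{enumerate}
In cases {\rm (ii)} and {\rm (iii)}, $\Theta$ contains exactly one special set and is not uniform. Special sets are uniform, and they are not properly contained in any uniform set with $r=1$.
\end{lm}

\begin{pf}
Complexification changes neither the closed sets nor the action on them, so let $\K=\C$. Being isotypic, $\Theta$ lies in one irreducible factor, and we may assume that $W$ is irreducible. Then $\Theta\neq\cA$, so $W$ has rank at least~$4$. We go through the list of Shephard \& Todd~\cite{ST}.

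Let $W=G(d,e,n)$; this includes $\Ss_n$, $B_n$ and $D_n=G(2,2,n)$. After applying a diagonal matrix that normalizes $W$, a flat is given by $x_i=0$ for $i$ in a set $I_0$, and by $x_i=x_j$ for $i,j$ in the same block of a partition $I_1|\dots|I_s$ of the remaining indices. Its pointwise stabilizer is
\[
   G(d,e,|I_0|)\times\Ss_{I_1}\times\dots\times\Ss_{I_s},
\]
see, e.g., \cite[\S3]{KrT}. If $I_0\neq\emptyset$, the first factor is irreducible unless it is $G(2,2,2)$, and in that case we obtain~(ii). An irreducible first factor fixes a coordinate subspace, so it is conjugate to none of the non-trivial $\Ss_{I_j}$, and it cannot occur for~$\Theta$. If $I_0=\emptyset$, the non-singleton blocks have equal size, and permutation matrices permute them arbitrarily. This is~(i).

For the exceptional groups we use the conjugacy classes of parabolic subgroups, that is, of the groups $W_F$, as tabulated in \cite[\S5]{T}. Those of rank at least~$3$ with two or more components, all of one type, are the following:
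\[
\begin{array}{c|c|c|c|c}
 G_{33} & G_{34} & E_6 & E_7 & E_8\\ \hline
 3A_1 & 3A_1,\ 2A_2 & 3A_1,\ 2A_2 & 3A_1,\ 2A_2,\ 4A_1 & 3A_1,\ 2A_2,\ 4A_1,\ 2A_3
\end{array}
\]
There are none in the exceptional groups of rank~$4$. Each entry is a single class, except that $3A_1$ gives two classes in~$E_7$. To get (i), it suffices to realize a class as the Young subgroup $\Ss_k^m$ of a reflection subgroup $\Ss_{km}$. The groups $G_{34}$, $E_6$, $E_7$, $E_8$ have parabolic subgroups of type $A_5$, and $E_8$ has one of type~$A_7$. Their Young subgroups are parabolic in~$W$. The group $G_{33}$ has a reflection subgroup of type $A_5$, and all its reflection subgroups of type $3A_1$ are parabolic, again by~\cite{T}. This settles all entries except $3A_1$ and $4A_1$ in~$E_7$.

In $E_7$, with roots of squared length~$2$, consider triples of orthogonal roots whose sum has even inner product with every root. This property is $W$-invariant and does not depend on the signs of the three roots. It holds for $\{\alpha_2,\alpha_5,\alpha_7\}$. It fails for the other three triples in $\{\alpha_2,\alpha_3,\alpha_5,\alpha_7\}$, whose sums have inner product $-1$ with~$\alpha_1$. These three therefore belong to the non-special class. The subdiagrams of type $A_5$ on $\{2,4,5,6,7\}$ and $\{3,4,5,6,7\}$ give (i) for both classes of type $3A_1$. Since $E_7$ has only one class of type $2A_1$, the class $4A_1$ is as described in~(iii).

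In (ii) and (iii), the unique special subset of $\Theta$ is a proper subset preserved by the stabilizer of $\Theta$, so $\Theta$ is not uniform. A special pair is uniform, because changing the signs of $x_j$ and of a third coordinate interchanges its mirrors, and a special triple falls under~(i). Finally, the sets with $r=1$ in (i) are matchings in type $D_n$ and triples in type $E_7$, so they do not properly contain special sets.
\end{pf}

\subsection{Symmetries of a uniform flat}

\begin{lm}\label{lm_g}
Let $F$ be a uniform flat. Then $N_F$ induces all permutations of the components of $\cA_F$. There is an element $g\in N_F$, with $g^2=1$ if $\K=\R$, such that $W_F$ and $g$ generate a non-abelian group.
\end{lm}

\begin{pf}
The first claim is clear for $m\leq2$ and follows from Lemma~\ref{lm_class} otherwise. If $r\geq2$, then $\cA_F$ contains two distinct mirrors with non-orthogonal normals. Reflections in them do not commute, and we take $g=1$.

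Let $r=1$, and let $a_1,\dots,a_m$ be unit normals of the mirrors in $\cA_F$. Some $w\in N_F$ interchanges the first two mirrors and preserves the others. It does not centralize $W_F$, so for $\K=\C$ we take $g=w$.

For $\K=\R$, multiply $w$ by an element of $W_F$ so that it interchanges $a_1$ and $a_2$ and fixes $a_3,\dots,a_m$. Then $w$ belongs to the reflection group $W'$ of all elements of $W$ that fix $a_1+a_2,a_3,\dots,a_m$, and it sends $x=a_1-a_2$ to~$-x$. Choose a closed chamber $Q$ of $W'$ containing $x$, and let $g\in W'$ be the longest element, so that $gQ=-Q$ and $g^2=1$. The points $gx$ and $-x$ lie in one $W'$-orbit and in the closed chamber $-Q$, hence they are equal. So $g$ acts on $F^\perp$ in the same way as~$w$.
\end{pf}


\section{The model $Z_W$}
\label{sect_model}

\subsection{Construction}

We fix a total order on the orbits of uniform sets, the {\bf standard order}, subject to the following rules. Orbits with larger $r$ come first. Among the orbits with $r=1$, the special ones come first. Among non-special orbits with equal $r$, those with larger $m$ come first. Then
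\begin{equation}\label{eq_order}
 \Psi\subsetneq\Psi' \text{ both uniform}\quad\Longrightarrow\quad \Psi'\text{ precedes }\Psi .
\end{equation}
Indeed, $r(\Psi)\leq r(\Psi')$. In the case of equality we have $m(\Psi)<m(\Psi')$, and $\Psi$ is not special by Lemma~\ref{lm_class}.

\begin{prop}\label{prop_exist}
There is a linear sequence that blows up precisely the uniform flats, in the standard order.
\end{prop}

\begin{pf}
Suppose that the orbits preceding $\cO$ have been blown up, with result~$X$. By \eqref{eq_order} and Proposition~\ref{prop_chart}(b), the flats of $\cO$ have not disappeared. We must show that their proper transforms are disjoint. If they are not, there are a point $p\in X$ and distinct $\Psi,\Psi'\in\cO$ contained in~$\Phi(p)$. We shall find a subset of $\Phi(p)$ that belongs to an earlier orbit, contrary to Proposition~\ref{prop_chart}(b).

Let $r=r(\Psi)$. A component of $\Phi(p)$ of rank greater than $r$ would be such a subset, so we may assume that there is none. Then the components of $\Psi$ and $\Psi'$ are components of $\Phi(p)$. Thus $\Theta=\Psi\cup\Psi'$ is closed and isotypic, and it properly contains~$\Psi$. If $\Theta$ is uniform, it precedes $\Psi$ by~\eqref{eq_order}. If it is not, then by Lemma~\ref{lm_class} we have $r=1$, and $\Theta$ contains exactly one special set~$\Sigma$. As $\Theta$ contains two members of $\cO$, the orbit $\cO$ is not special, and so $\Sigma$ precedes~$\Psi$.
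\end{pf}

We denote the result of this sequence by $Z_W$. For the real permutation action it is the model $Z_n$ of subsection~\ref{ssect_part}.

\subsection{Changing the order}

\begin{prop}\label{prop_unique}
Assume that $W$ has no irreducible factor of type $D_{2k}$, $k\geq2$. Then the result of any linear sequence that blows up precisely the uniform flats is isomorphic to $Z_W$ over~$V$.
\end{prop}

\begin{pf}
If the sequence is not in the standard order, it blows up some orbit $\cO$ immediately before an orbit $\cO'$ that precedes $\cO$ in the standard order. It suffices to show that these two steps can be interchanged without changing their result. Let $X$ be the stage just before $\cO$ is blown up.

\smallskip\noindent
{\bf Step 1:} {\em If $p\in X$, and $\Psi\in\cO$ and $\Psi'\in\cO'$ are contained in $\Phi(p)$, then $\Psi\cap\Psi'=\emptyset$.}

Suppose that they meet. By Proposition~\ref{prop_chart}(c), $\Psi$ is a union of components of $\Phi(p)$, so $\Theta=\Psi\cup\Psi'$ is closed. A component of $\Psi'$ that meets $\Psi$ lies in a component of $\Psi$, and equals it because $r(\Psi')\geq r(\Psi)$. Hence the components of $\Theta$ are those of $\Psi$ and $\Psi'$, and $\Theta$ is isotypic. By \eqref{eq_order}, $\Psi'\not\subseteq\Psi$, so $\Theta$ properly contains~$\Psi$.

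If $\Theta$ were uniform, its flat would have to be blown up before $\cO$, since afterwards it has disappeared. This contradicts $\Theta\subseteq\Phi(p)$. So we are in case (ii) or (iii) of Lemma~\ref{lm_class}. The set $\Psi$ is not special, because it is preceded by $\Psi'$, which has $r=1$ and lies in the same factor of~$W$. In case (iii), $\Theta$ therefore contains a second conjugate of~$\Psi$. In case (ii), $\Psi$ is a matching, and $\Theta$ contains a second matching of the same size. Since $n$ is odd, every matching leaves a coordinate unused, so all matchings of a given size are conjugate. In both cases two proper transforms from the orbit $\cO$ pass through $p$, a contradiction.

\smallskip\noindent
{\bf Step 2:} {\em The two blowups commute.}

If two distinct members of $\cO'$ were contained in some $\Phi(p)$, then by Step~1 and Proposition~\ref{prop_chart}(c) their proper transforms would still meet after $\cO$ is blown up. So the proper transforms from $\cO'$ are disjoint already on~$X$. If $\Psi=\cA_F$ and $\Psi'=\cA_{F'}$ are as in Step~1, then $F^\perp$ and $F'^\perp$ are orthogonal, because $\Psi$ is a union of components of~$\Phi(p)$. Thus $\wti F$ and $\wti F'$ are transversal at~$p$. Either orbit can therefore be blown up first, and in the chart at $p$ both orders give the product of $\Bl_0F^\perp\times\Bl_0F'^\perp$ with a vector space.
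\end{pf}

\begin{rem}
The hypothesis cannot be dropped. In type $D_4$, the three pairs in a closed set $\{H,H',H''\}$ of orthogonal mirrors lie in three different orbits, and by triality any of these can be declared special. If $\{H,H'\}$ is special, then $D_{H\cap H'}$ meets $\wti H''$ on $Z_W$. If $\{H,H''\}$ is special, it does not, because $\wti H$ and $\wti H''$ have been separated before $H\cap H'$ is blown up.
\end{rem}


\section{$Z_W$ is the smallest abelianization by blowups}
\label{sect_main}

\subsection{Centers that cannot be avoided}

We now return to blowup sequences with arbitrary centers.

\begin{prop}\label{prop_nec}
Every abelianizing blowup sequence blows up every uniform flat.
\end{prop}

\begin{pf}
Let $X_N\to\dots\to X_0$ be the sequence, and let $F$ be uniform.

\smallskip\noindent
{\bf Step 1:} {\em $F$ disappears.}

Otherwise $F^{(N)}$ exists, and it is obtained from $F$ by $N_F$-equivariant blowups. Let $g$ be as in Lemma~\ref{lm_g}. It fixes $0\in F$, so by Lemma~\ref{lm_up} it fixes a point of~$F^{(N)}$. The stabilizer of this point contains $W_F$ and $g$, and is not abelian.

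\smallskip\noindent
{\bf Step 2:} {\em If $F^{(i)}$ lies in a center $C$, then $F^{(i)}=C$.}

The center $C$ is $N_F$-invariant, being the component of $C_i$ that contains $F^{(i)}$. For $p\in F^{(i)}$ consider the $W_F$-modules
\[
   M_p\,=\,T_pC/T_pF^{(i)}\,\,\subsetneq\,\,T_pX_i/T_pF^{(i)} .
\]
Their isomorphism types are locally constant in $p$, hence constant. The larger one is $F^\perp$, as we see at a point where $X_i\to V$ is a local isomorphism. In the notation of \eqref{eq_dec}, it follows that $M_p\cong\bigoplus_{j\in J}F_j^\perp$ for a proper subset $J$ of $\{1,\dots,m\}$ that does not depend on~$p$. Here $j\in J$ if and only if $W_{F_j}$ acts non-trivially on~$M_p$. An element $w\in N_F$ maps $M_p$ onto $M_{wp}$ and conjugates $W_{F_j}$ to $W_{wF_j}$. So $J$ is $N_F$-invariant, and since $F$ is uniform, $J$ is empty. Thus $F^{(i)}$ is open and closed in~$C$.
\end{pf}

\subsection{The main theorem}

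\begin{thm}\label{thm_main}
Let $W$ be a finite real or complex reflection group acting on $V$.
\begin{enumerate}
\item A linear sequence is abelianizing if and only if it blows up every uniform flat. In the real case all stabilizers on its result are then direct products of copies of~$\Z_2$. This applies in particular to $Z_W$, whose centers are precisely the proper transforms of the uniform flats.
\item Every abelianizing blowup sequence, linear or not, blows up every uniform flat. The least possible number of centers is thus the number of uniform flats, and the least possible number of orbits of centers is the number of their orbits.
\item If $W$ has no irreducible factor of type $D_{2k}$, $k\geq2$, then the result of any abelianizing sequence that attains either minimum is equivariantly isomorphic to $Z_W$ over~$V$.
\end{enumerate}
\end{thm}

\begin{pf}
Statements (1) and (2) follow from Propositions \ref{prop_suff}, \ref{prop_exist} and~\ref{prop_nec}. A sequence that attains either minimum has no centers other than proper transforms of uniform flats. Splitting each of its steps into orbits makes it linear, and Proposition~\ref{prop_unique} applies. An isomorphism over $V$ is equivariant because it is the identity on a dense open set.
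\end{pf}

\begin{crl}
For the permutation action of $\Ss_n$ on $\R^n$, $n\geq2$, the least number of orbits of centers in an abelianizing blowup sequence is $\sum_{k=2}^n\lfloor n/k\rfloor-1$, and every sequence attaining it has the result~$Z_n$. Up to isomorphism, the stabilizers of points of $Z_n$ are exactly the groups
\[
    \Z_2^h,\qquad 0\leq h\leq\lfloor n/2\rfloor ,
\]
and each of these groups occurs on the result of every blowup sequence.
\end{crl}

\begin{pf}
The orbits of uniform flats correspond to the pairs $(k,m)\neq(2,1)$ with $k\geq2$, $m\geq1$ and $km\leq n$, which gives the count. A subgroup $\Z_2^h$ of $\Ss_n$ with orbits of sizes $2^{a_i}$ embeds into $\prod_i\Z_2^{a_i}$, so $h\leq\sum_i a_i\leq\sum_i2^{a_i-1}=n/2$. Conversely, a point of $\R^n$ with $h$ disjoint pairs of equal coordinates, and no further equalities, has stabilizer $\Z_2^h$. By Lemma~\ref{lm_up} some point over it has the same stabilizer.
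\end{pf}


\section{Birational abelianizations}
\label{sect_birat}

\subsection{Essential divisors}

In this section we work with algebraic varieties over~$\K$. A {\bf birational abelianization} is a proper birational $W$-equivariant morphism $f:X\to V$, where $X$ is a smooth variety whose $\K$-points have abelian stabilizers. The construction of $Z_W$ is algebraic; for $\K=\R$ we apply it to the complexification, and all centers are defined over~$\R$. So $Z_W$ is a birational abelianization. Its exceptional prime divisors are the $D_F$ for uniform $F$, and the valuation defined by $D_F$ is the order of vanishing $v_F$ along~$F$.

A divisorial valuation whose center on $V$ has codimension at least~$2$ {\bf appears} on $X$ if its center on $X$ is a divisor. Borrowing a term from resolution of singularities, we call it {\bf essential} if it appears on every birational abelianization.

\begin{thm}\label{thm_ess}
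Let $W$ be a finite real or complex reflection group.
\begin{enumerate}
\item The essential valuations are precisely the $v_F$ for the uniform flats $F$ with $m=1$ or $r=1$.
\item If distinct conjugate exceptional prime divisors of a birational abelianization $X$ are always disjoint, then $v_F$ appears on $X$ for every uniform flat~$F$.
\end{enumerate}
\end{thm}

The hypothesis of (2) holds whenever $X$ is in standard form, in the sense of \cite[Def.~3.1]{RY}, with respect to a divisor containing the exceptional locus.

We shall use log discrepancies; see \cite[\S2.3]{KM}. Let $X$ be smooth and $v=\ord_E$ for a prime divisor $E$ on a smooth variety with a birational morphism to~$X$. Then $A_X(v)$ is one plus the order along $E$ of the Jacobian determinant of this morphism. If the center of $v$ on $X$ has codimension~$q$, then $A_X(v)\geq q$. Indeed, $q$ of the local coordinates on $X$ become divisible by an equation $t$ of $E$, and the wedge product of their differentials is then divisible by $t^{q-1}$. Moreover, $A_V(v_F)=\codim F$. For $f:X\to V$ as above the chain rule gives
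\begin{equation}\label{eq_chain}
   A_V(v)\,=\,A_X(v)+\sum_{E'}\big(A_V(\ord_{E'})-1\big)\,v(E'),
\end{equation}
where $E'$ runs over the exceptional prime divisors of $f$, and $v(E')$ is the value of $v$ on a local equation of~$E'$ at the center of~$v$.

\subsection{Proof of Theorem \ref{thm_ess}}

Let $f:X\to V$ be a birational abelianization, $F$ a uniform flat of codimension~$c$, and $T$ the center of $v_F$ on~$X$. The exceptional divisor of $\Bl_FV$ is $P=F\times\PP(F^\perp)$, and there is a dominant $N_F$-equivariant rational map $P\dashrightarrow T$ over~$V$. In particular, $T$ is $N_F$-invariant and $f(T)=F$.

\smallskip\noindent
{\bf Step 1:} {\em Some exceptional prime divisor $E\supseteq T$ is mapped into a mirror.}

Suppose that $T$ lies on the proper transforms of all mirrors in $\cA_F$. Then $W_F$ fixes $T$ pointwise. The element $g$ of Lemma~\ref{lm_g} is diagonalizable over $\K$ on both $F$ and~$F^\perp$. Hence there is a chain $P=P_e\supset\dots\supset P_0$ of smooth irreducible $g$-invariant subvarieties, each a divisor in the one before, with $P_0$ a $\K$-point. As $T\to V$ is proper, a rational map $P_j\dashrightarrow T$ over $V$ is defined at the generic point of $P_{j-1}$. Restricting step by step, as in \cite[Appendix]{RY}, we obtain a $\K$-point of $T$ fixed by~$g$. Its stabilizer is not abelian, a contradiction.

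So $T\not\subseteq\wti H$ for some $H\in\cA_F$. Since $T$ lies in the divisor $f^{-1}(H)$, it lies in an exceptional component $E$ of that divisor.

\smallskip\noindent
{\bf Step 2:} {\em A bound for the codimension of $T$.}

Let $U$ be the span of the normals of the mirrors that contain $f(E)$, and let $a=\dim U$. Then $0\neq U\subseteq F^\perp$ and $\codim f(E)\geq a$. Let $\ell$ be the number of distinct images of $U$ under~$N_F$. The divisor $E$ has at least $\ell$ distinct images under $N_F$, and all of them contain~$T$. Apply \eqref{eq_chain} to $v=v_F$. All terms of the sum are non-negative, $E$ contributes at least $a-1$, and each of its other images contributes at least~$1$. Therefore
\[
    c\,\,\geq\,\,\codim T+(a-1)+(\ell-1).
\]
It follows that $T$ is a divisor as soon as
\begin{equation}\label{eq_ell}
    \ell\,\geq\,c-a+1 .
\end{equation}

\smallskip\noindent
{\bf Step 3:} {\em Inequality \eqref{eq_ell} holds if $m=1$, if $r=1$, and under the hypothesis of\/ {\rm (2)}.}

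If $m=1$, then $W_F$ acts irreducibly on $F^\perp$. Let $S\neq F^\perp$ be the sum of some images of $U$, starting with $S=U$. Some reflection $s\in W_F$ does not preserve $S$, so $sU'\not\subseteq S$ for one of these images~$U'$. Since $s-1$ has rank one, adding $sU'$ raises the dimension of $S$ by exactly one. We can do this $c-a$ times, and each time we find a new image of~$U$.

If $r=1$, then $\cA_F$ consists of $c$ mirrors with orthogonal normals, and $U$ is spanned by $a$ of these normals. By Lemma~\ref{lm_g}, $\ell=\binom ca\geq c-a+1$.

Under the hypothesis of (2), the images of $E$ under $N_F$ coincide, because they all contain~$T$. So $U$ is $N_F$-invariant, and $a=c$ since $F$ is uniform.

This proves (2), and shows that the valuations listed in (1) are essential.

\smallskip\noindent
{\bf Step 4:} {\em No other valuation is essential.}

An essential valuation appears on $Z_W$, so it remains to treat $v_F$ for a uniform flat $F$ with $m\geq2$ and $r\geq2$. By Lemma~\ref{lm_class}, $W_F\cong\Ss_{r+1}^m$, and this group has trivial center.

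Let $Y$ be the minimal De~Concini-Procesi model, that is, the closure of the complement of the mirrors in $V\times\prod_G\PP(V/G)$, where $G$ runs over the irreducible flats. It carries an action of $W$, and it is smooth by~\cite{DP}. With the notation of \eqref{eq_dec}, the center of $v_F$ on $F\times\prod_j\Bl_0F_j^\perp$ is $F\times\prod_j\PP(F_j^\perp)$. An irreducible flat that contains $F$ contains some $F_j$, so all the maps to the spaces $\PP(V/G)$ are regular at the generic point of this center. Since the $F_j$ are among the flats $G$, the two models agree near that point. Hence the center $T_Y$ of $v_F$ on $Y$ has codimension~$m$. An element of $W$ that fixes $T_Y$ pointwise lies in $W_F$ and acts by a scalar on each $F_j^\perp$. It is central in $W_F$, hence trivial. So $T_Y$ is not contained in $R=\bigcup_{w\neq1}Y^w$.

By functorial principalization in characteristic zero \cite[Ch.~3]{K}, there is an equivariant projective morphism $Y'\to Y$ from a smooth variety which is an isomorphism outside $R$, and for which the preimage of $R$ is a divisor with simple normal crossings. For $e=\dim V,\dots,2$ in turn, blow up the proper transform of the locus where at least $e$ branches of this divisor meet. On the resulting smooth variety $X$ the preimage of $R$ again has simple normal crossings, and its components through any given point come from distinct values of~$e$, where we count the original components as $e=1$. The stabilizer of the point therefore preserves each of them. By Lemma~\ref{lm_normal}, applied to the complex points, $X$ is a birational abelianization. Since $X\to Y$ is an isomorphism over the generic point of $T_Y$, the center of $v_F$ on $X$ has codimension $m\geq2$.
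\hfill$\Box$

\begin{rem}
For the permutation action, the essential valuations belong to the partitions of types $k^1$ with $k\geq3$ and $2^m$ with $m\geq2$. For $n\leq5$ these account for all uniform flats, so $Z_n$ has the fewest exceptional divisors among all birational abelianizations. For $n\geq6$ it has the fewest among those satisfying the hypothesis of Theorem~\ref{thm_ess}(2). We have not determined the least number without that hypothesis.
\end{rem}


\end{document}
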